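\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\bO}{{\mathbf O}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Irs}{\operatorname{Irr}^{*}_{\pi'}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\POm}{\operatorname{P\Omega}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
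\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\newtheorem{corl}[thml]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The McKay theorem for nilpotent Hall subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The McKay conjecture, now a theorem of Cabanes and Sp\"ath, counts the irreducible characters of $p'$-degree of a finite group $G$ in a Sylow normalizer. Its literal analogue for a Hall $\pi$-subgroup $H$ is true for $\pi$-separable groups, but can fail in general even if $H$ is cyclic. We find and prove the correct statement for all finite groups in which $H$ is nilpotent. The characters counted by $\bN_G(H)$ are singled out by the $q$-part of a degree attached to their $p$-block, for different primes $p,q\in\pi$. In particular, $G$ has at least as many irreducible characters of $\pi'$-degree as $\bN_G(H)$. When $\bO_{\pi'}(G)$ is central, we classify the groups for which the two numbers differ.
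\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $\pi$ be a set of primes. We write $\Irr_{\pi'}(G)$ for the set of irreducible characters of $G$ whose degree is divisible by no prime in $\pi$. The McKay conjecture, whose proof was completed by Cabanes and Sp\"ath \cite{cs} following the reduction in \cite{imn}, is the case $|\pi|=1$ of the equality
\begin{equation}\label{mckay}
|\Irr_{\pi'}(G)|=|\Irr_{\pi'}(\bN_G(H))|,
\end{equation}
where $H$ is a Hall $\pi$-subgroup of $G$. The problem of extending it to sets of primes is almost as old as the conjecture. Isaacs \cite{is73} proved \eqref{mckay} for groups of odd order, and Wolf \cite{wolf} for $\pi$-separable groups. Recently, Cabrera-Berenguer \cite{cb} proved it when $G$ is $(\pi\setminus\{p\})$-separable for some $p\in\pi$.

Without separability, the natural hypothesis is that $H$ is nilpotent, because then the Sylow theorems hold for $\pi$ by a theorem of Wielandt \cite{wie}. However, \eqref{mckay} is false in this generality, as recalled in \cite{cb} and \cite{mo26}. The standard example, which we believe is due to Navarro and Tiep, is $J_4$ with $\pi=\{5,7\}$. This leaves the problem of which characters of $G$ the normalizer does count. As far as we know, not even an inequality between the two sides of \eqref{mckay} was known. Our main result solves this problem.

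If $\chi\in\Irr_{p'}(G)$, then $P\in\Syl_p(G)$ is a defect group of the $p$-block of $\chi$. Brauer's canonical character of this block is an irreducible character of the $p'$-group $\bC_G(P)/\bZ(P)$, unique up to $\bN_G(P)$-conjugacy. We denote its degree by $\kappa_p(\chi)$, and we put
$$
\Irs(G)=\{\chi\in\Irr_{\pi'}(G)\mid \kappa_p(\chi)\text{ is a $\pi'$-number for every }p\in\pi\}.
$$
For $|\pi|=1$ the extra condition is empty.

\begin{thml}\label{A}
Let $G$ be a finite group with a nilpotent Hall $\pi$-subgroup $H$. Then
$$|\Irs(G)|=|\Irr_{\pi'}(\bN_G(H))|.$$
\end{thml}

\begin{corl}\label{B}
Let $G$ be a finite group with a nilpotent Hall $\pi$-subgroup $H$. Then
$$|\Irr_{\pi'}(G)|\geq|\Irr_{\pi'}(\bN_G(H))|.$$
Equality holds if no composition factor of $G$ has order divisible by two different primes in $\pi$.
\end{corl}

Theorem \ref{A} also allows us to find all the simple groups that behave like $J_4$. There are infinitely many. For a prime $p$ not dividing $r$, let $d_p(r)$ be the order of $r$ modulo $p$. Given a simple group $S$, let $\pi_S$ be the set of primes in $\pi$ that divide $|S|$. We say that $S$ is \emph{$\pi$-exceptional} if either
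\begin{itemize}
\item $S=J_4$ and $\pi_S=\{5,7\}$, or
\item $S=\POm^-_{4e}(r)$ with $e\geq3$ odd, no prime in $\pi$ divides $r$, and $\{d_p(r)\mid p\in\pi_S\}=\{e,2e\}$.
\end{itemize}
These groups have cyclic Hall $\pi$-subgroups. An example is $\POm^-_{12}(3)$ with $\pi=\{7,13\}$.

\begin{thml}\label{C}
Let $G$ be a finite group with a nilpotent Hall $\pi$-subgroup $H$, and assume that $\bO_{\pi'}(G)\leq\bZ(G)$. Then $|\Irr_{\pi'}(G)|=|\Irr_{\pi'}(\bN_G(H))|$ if and only if no composition factor of $G$ is $\pi$-exceptional.
\end{thml}

This covers all almost simple and quasisimple groups whose nonabelian composition factor is not a $\pi'$-group. The assumption on $\bO_{\pi'}(G)$ cannot be dropped. For $\pi=\{3,5\}$, the group $\SL_2(16)$ has a cyclic Hall $\pi$-subgroup, while its subgroup $\SL_2(4)$ of index $68$ has no Hall $\pi$-subgroup (an example used in \cite{nrs}). Let $V$ be the permutation module over $\FF_2$ on the $68$ cosets. Then $V\rtimes\SL_2(16)$ has an irreducible character of degree $68$ that lies over no $H$-invariant character of $V$. By Step 2 in the proof of Theorem \ref{A}, the inequality in Corollary \ref{B} is strict for this group.

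Our starting point is an idea of Moret\'o and Schaeffer Fry \cite{msf}, who built on work of Malle and Navarro \cite{mn}: divisibility by $q$ of the degrees in a $p$-block governs the relative position of the Sylow $p$- and $q$-subgroups. They work with principal blocks. We apply the idea to all blocks of maximal defect, through their canonical characters, and it is what produces Hall subgroups inside inertia groups. We also take from \cite{mn, msf} the comparison of the Sylow tori for two primes. The induction follows the pattern of \cite{imn}. The theorems of Cabanes--Sp\"ath and Wolf are used in the proof, and our results depend on the classification of finite simple groups.

Section 2 describes the quasisimple groups with nilpotent Hall subgroups. In Section 3 we develop the Clifford theory of $\kappa_p$, and in Section 4 we use it to obtain the bijections needed for components. The main results are proved in Section 5, and Section 6 contains two questions.

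\section{Quasisimple groups}

Our notation for characters and blocks is that of \cite{n98,n18}. We fix $\pi$, and write $H_p$ for the Sylow $p$-subgroup of a nilpotent group $H$. A quasisimple group is \emph{mixed} if its order is divisible by at least two primes in $\pi$. A finite group is \emph{unmixed} if it has no mixed composition factor. Having a nilpotent Hall $\pi$-subgroup is inherited by normal subgroups, quotients and central extensions.

We begin with a fact on Sylow $d$-tori, for which we refer to \cite[Sec.~3.5]{gm}.

\begin{lem}\label{tori}
Let $\bG$ be a simple algebraic group with a Frobenius endomorphism $F$. Suppose that an $F$-stable maximal torus $\bT$ contains a nontrivial Sylow $d$-torus and a nontrivial Sylow $d'$-torus of $\bG$, where $d\neq d'$. Then $(\bG,F)$ has type ${}^2\mathrm{D}_{2e}$ with $e\geq3$ odd, and $\{d,d'\}=\{e,2e\}$.
\end{lem}

\begin{proof}
In the exceptional types, the order polynomials show that the dimension of a nontrivial Sylow $d$-torus exceeds half of the rank, except for $d\in\{1,2\}$ in type ${}^3\mathrm{D}_4$, where it equals half of the rank. Since ${}^3\mathrm{D}_4$ has no torus with order polynomial $\Phi_1^2\Phi_2^2$, the type is classical.

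In type $\mathrm{A}^\epsilon_{n-1}$, the order polynomials of the maximal tori are $\pm\prod_i((\epsilon t)^{h_i}-1)/(\epsilon t-1)$ with $\sum h_i=n$. In types $\mathrm{B}_n$, $\mathrm{C}_n$ and $\mathrm{D}_n^\epsilon$ they are $\prod_i(t^{h_i}-\delta_i)$ with $\sum h_i=n$ and $\delta_i=\pm1$, subject to $\prod\delta_i=\epsilon$ in type $\mathrm{D}_n^\epsilon$. We call the pairs $(h_i,\delta_i)$ the parts of the torus, taking $\delta_i=1$ in type A.

Let $\zeta$ be a primitive $d$th root of unity. In type A, let $e$ be the order of $\epsilon\zeta$ and let $\eta=1$. Otherwise, let $e\geq1$ be minimal such that $\eta:=\zeta^e\in\{\pm1\}$. The pair $(e,\eta)$ determines $d$, and the factors that vanish at $\zeta$ come from the parts $(ke,\eta^k)$. The number $w\geq1$ of such parts of $\bT$ is as large as possible. Hence they are all equal to $(e,\eta)$, since a part $(ke,\eta^k)$ can be split into $k$ of these. For the same reason $n-ew\leq e$, and equality is possible only in type D. Thus $ew\geq n/2$, with equality only in type D with $w=1$ and $n=2e$.

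Define $e',\eta',w'$ in the same way for $d'$. As $(e,\eta)\neq(e',\eta')$, we have $ew+e'w'\leq n$. So we are in type D, $n=2e=2e'$, and the parts of $\bT$ are $(e,1)$ and $(e,-1)$. Then $\epsilon=-1$, and the minimality of $e$ for the sign $+1$ shows that $e$ is odd. Finally, $e\geq3$ because $n\geq4$.
\end{proof}

The next result is close to \cite[Sec.~3]{mn} and \cite[Sec.~2]{msf}. We give a full proof because the orthogonal groups in (ii), whose Hall subgroups can be found in \cite{vr}, have commuting Sylow subgroups with $d_p(r)\neq d_q(r)$. This possibility is not recorded in \cite{msf}.

\begin{thm}\label{class}
Let $X$ be a mixed quasisimple group with a nilpotent Hall $\pi$-subgroup $L$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $L$ is abelian, and for every prime $p$ dividing $|L|$ we have $L\trianglelefteq\bN_X(L_p)$ and $\Irr_{p'}(X)=\Irr_{\pi'}(X)$.
\item[(ii)] $X/\bZ(X)$ is $\pi$-exceptional, and $L=A\times B$ is cyclic with $A,B>1$. Moreover, $\bC_X(a)=\bC_X(A)$ for $1\neq a\in A$ and $\bC_X(b)=\bC_X(B)$ for $1\neq b\in B$.
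\end{enumerate}
\end{thm}

\begin{proof}
Let $S=X/\bZ(X)$. For every odd prime $p$ dividing $|S|$, some $p$-element of $S$ has even class size by \cite[Thm.~2.2]{bfm}. Thus $|L|$ is odd, and so $S$ is not alternating by \cite[Thm.~A4]{hall}. If $S$ is sporadic or the Tits group, then $(S,\pi_S)$ is $(J_1,\{3,5\})$ or $(J_4,\{5,7\})$. This can be seen in \cite{atl}, or by combining \cite[Thm.~4.1]{mn} with \cite[Thm.~2.1]{msf}. Both groups have trivial Schur multiplier. In $J_1$ we have $\bN_X(L_3)=\bN_X(L_5)\cong \mathsf D_6\times \mathsf D_{10}$, and $120$ is the only degree divisible by $3$ or $5$, so (i) holds. In $J_4$ we have $|L|=35$, so (ii) holds.

Now let $S$ be of Lie type. The defining prime is not in $\pi$, since a maximal unipotent subgroup of $S$ contains its centralizer. Assume for the moment that $X=\bG^F$ with $\bG$ simple and simply connected. Let $p>q$ be primes dividing $|L|$, so that $p\geq5$, and write $P=L_p$ and $Q=L_q$.

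Suppose that $F$ is a Frobenius endomorphism defining $\bG$ over $\FF_r$, and let $d=d_p(r)$. By \cite[Thm.~5.14]{ma07}, there is a Sylow $d$-torus $\bS$ with $\bN_X(P)\leq\bN_X(\bS)$. Then $P$ contains the Sylow $p$-subgroup of $\bS^F$. The cocharacter group $\Lambda$ of $\bS$ is a lattice over the ring of $d$th cyclotomic integers, on which $\bN_X(\bS)$ acts linearly. We have $\bS^F/(\bS^F)^p\cong\Lambda/\mathfrak p\Lambda$ for a prime ideal $\mathfrak p$ above $p$, and an automorphism of $\Lambda$ of $p'$-order that is trivial modulo $\mathfrak p$ is trivial. Therefore
\begin{equation}\label{cent}
\text{every $p'$-element of $\bC_X(P)$ centralizes $\bS$.}
\end{equation}
In particular, $q$ does not divide $|X:\bC_X(\bS)|$. So $\bC_{\bG}(\bS)$ contains a Sylow $i$-torus of $\bG$ whenever $q$ divides $\Phi_i(r)$. These $i$ have the form $d_q(r)q^k$, and Lemma \ref{tori} shows that $q$ divides only one of the cyclotomic factors of $|X|$. It also shows that either $d_q(r)=d$, or $S=\POm^-_{4e}(r)$ with $e\geq3$ odd and $\{d,d_q(r)\}=\{e,2e\}$.

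For odd primes, the only exceptions to \cite[Thm.~5.14]{ma07} occur for the prime $3$ in $\SL_3(r)$, $\SU_3(r)$ and $\mathrm{G}_2(r)$, and there $3$ divides two cyclotomic factors. We may thus repeat the argument with $p$ and $q$ interchanged. So $p$ also divides only one cyclotomic factor. Hence $P\leq\bS^F$, and $\bC_X(P)=\bC_X(\bS)$ by \eqref{cent}. By \cite[Lem.~2.1 and Prop.~2.2]{ma14}, both primes are good for $\bG$ and do not divide $|\bZ(X)|$.

Suppose that $d_\ell(r)=d$ for all primes $\ell$ dividing $|L|$. Then $L\leq\bS^F$, and $L$ is a central Hall subgroup of $\bC_X(L_\ell)$ for each $\ell$. Hence $L\trianglelefteq\bN_X(L_\ell)$. By the Jordan decomposition of characters and the form of the unipotent degrees (see \cite{gm}), every $\chi\in\Irr(X)$ has degree $c\,r^m\prod_i\Phi_i(r)^{a_i}$. Here the $\Phi_i$ divide the order polynomial of $\bG$, and the rational number $c$ involves only bad primes and divisors of $|\bZ(X)|$. So $\ell$ divides $\chi(1)$ if and only if $a_d>0$. This does not depend on $\ell$, and (i) holds.

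Otherwise $S=\POm^-_{4e}(r)$ is $\pi$-exceptional, and $L=A\times B$, where $A$ and $B$ lie in cyclic groups of orders $\Phi_e(r)$ and $\Phi_{2e}(r)$. On the natural module, any $1\neq a\in A$ has $2e$ pairwise different nontrivial eigenvalues and the same fixed space as $A$. So $a$ and $A$ have the same eigenspaces, and $\bC_X(a)=\bC_X(A)$. The same applies to $B$, and (ii) holds.

For the Suzuki and Ree groups we use the cyclotomic factors over $\ZZ[\sqrt2]$ or $\ZZ[\sqrt3]$, as in \cite[Sec.~8]{ma07}. A prime $p\geq5$ divides just one of them, and $\bC_X(P)$ is the corresponding Sylow torus. This abelian group contains $Q$. Since the Sylow $3$-subgroups in type ${}^2\mathrm{F}_4$ are nonabelian, $q\geq5$, and $q$ belongs to the same factor as $p$. Up to powers of $2$ and $3$, the character degrees are products of these factors, and (i) follows as before.

Finally, let $X$ be arbitrary. The above applies to $\bG^F$, which is a central extension of $S$. In none of the groups with an exceptional Schur multiplier (listed in \cite{atl}) do two odd non-defining primes satisfy the conditions we have found. So $X$ is a quotient of $\bG^F$ by a central $\pi'$-subgroup, and it inherits (i) or (ii).
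\end{proof}

\section{Canonical characters and a second prime}

Let $p$ be a prime, and let $\cO$ be a large enough complete discrete valuation ring of characteristic $0$ with algebraically closed residue field $k$ of characteristic $p$. Let $P\in\Syl_p(G)$, and write $\bC_G(P)=\bZ(P)\times Y$, where $Y$ is a $p'$-group. Let $\chi\in\Irr_{p'}(G)$ lie in the block with idempotent $e\in\cO G$. Then $\Br_P(e)$ is the sum of the idempotents $e_\rho\in kY$, where $\rho$ runs over one $\bN_G(P)$-orbit in $\Irr(Y)$. We call these $\rho$ the \emph{canonical characters} of $\chi$. Thus $\kappa_p(\chi)$ is the dimension of every simple $k\bC_G(P)\Br_P(e)$-module. If $P=1$, then $\kappa_p(\chi)=\chi(1)$.

The first two lemmas are variations on classical arguments of Brauer, Fong and Dade.

\begin{lem}\label{res}
Let $\Theta$ be the sum of the canonical characters of $\chi\in\Irr_{p'}(G)$. Then $\chi_Y\equiv m\Theta$ modulo $p\,\ZZ\Irr(Y)$ for some integer $m$ prime to $p$. Consequently, $\kappa_p$ is unchanged by Galois conjugation, and by inflation from $G/M$ when $M$ is central or a normal $p'$-subgroup. It is multiplicative on central products.
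\end{lem}

\begin{proof}
Let $y\in Y$. By Burnside's fusion argument, $y^G\cap\bC_G(P)$ is a single $\bN_G(P)$-class. Its size is congruent modulo $p$ to the $p'$-number $|y^G|$. Evaluating the central character of the block on $y^G$ through $\Br_P$, we find that $\chi(y)/\chi(1)$ and $\Theta(y)/\Theta(1)$ have the same image in $k$. The congruence follows by taking inner products in the $p'$-group $Y$.

So the canonical characters are the constituents of $\chi_Y$ with multiplicity prime to $p$. This description is compatible with Galois conjugation and with direct products. It is compatible with inflation because, for $M$ as in the statement, $Y$ maps onto $\bO_{p'}(\bC_{G/M}(PM/M))$ by coprime action. A central product is a central quotient of a direct product.
\end{proof}

\begin{lem}\label{fong}
Let $M\trianglelefteq G$ and $P\in\Syl_p(G)$.
\begin{enumerate}
\item[(a)] Let $T$ be the stabilizer of a $p$-block $b$ of $M$, and assume that $P\leq T$. If the block of $\psi\in\Irr_{p'}(T)$ covers $b$, then $\kappa_p(\psi^G)=|\bC_G(P):\bC_T(P)|\,\kappa_p(\psi)$.
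\item[(b)] Assume that $M$ is a $p'$-group and that $\hat\theta\in\Irr(G)$ extends $\theta\in\Irr(M)$. Let $\theta^*\in\Irr(\bC_M(P))$ be the Glauberman correspondent of $\theta$. Then $\kappa_p(\hat\theta\beta)=\theta^*(1)\kappa_p(\beta)$ for every $\beta\in\Irr_{p'}(G/M)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By the Fong--Reynolds theorem, $\psi^G$ is irreducible. The block idempotents $f$ of $\psi$ and $e$ of $\psi^G$ satisfy $ef=f$, and $ff^g=0$ for $g\notin T$. So the different $\bC_G(P)$-conjugates of $\Br_P(f)$ are orthogonal. Their sum generates a direct factor of $k\bC_G(P)\Br_P(e)$, which is a matrix algebra of degree $|\bC_G(P):\bC_T(P)|$ over $k\bC_T(P)\Br_P(f)$.

(b) Let $V$ be a reduction of $\hat\theta$ modulo $p$, and let $\mathcal A=\operatorname{End}_k(V)\cong kMe_\theta$. The Brauer quotient $\mathcal A(P)\cong k\bC_M(P)e_{\theta^*}$ is a full matrix algebra. The map $kG\to\mathcal A$ induces an $\bN_G(P)$-equivariant homomorphism $k\bC_G(P)\to\mathcal A(P)$. It sends $\Br_P(e)$ to $1$, where $e$ is the block idempotent of $\hat\theta$. Hence $\hat\theta$ has a unique canonical character $\rho_0$, and $\rho_0$ extends $\theta^*$. The canonical characters $\rho$ of $\beta$ are characters of $Y/\bC_M(P)$. By Gallagher's theorem, the products $\rho_0\rho$ are irreducible and distinct. By Lemma \ref{res}, they are the canonical characters of $\hat\theta\beta$.
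\end{proof}

To bring in a second prime, we need two known results.

\begin{thm}[Watanabe \cite{wat}]\label{wat}
Let a $p$-group $P$ act on a $p'$-group $U$, and let $q\neq p$ be a prime. Suppose that $\sigma\in\Irr(U)$ is $P$-invariant and that $P$ centralizes a defect group of the $q$-block of $\sigma$. Then the Glauberman correspondence gives, with signs, a perfect isometry from this block onto a $q$-block of $\bC_U(P)$. In particular, $(|U|/\sigma(1))_q=(|\bC_U(P)|/\sigma^*(1))_q$.
\end{thm}

\begin{thm}[Dade, K\"ulshammer]\label{dade}
Let $M\trianglelefteq G$ have $p'$-index, and let $b$ be a $G$-invariant block algebra of $\cO M$ with defect group $P$ and canonical character $\sigma$. Let $G[b]\trianglelefteq G$ be the group of elements that induce inner automorphisms of $b$.
\begin{enumerate}
\item[(a)] $G[b]$ contains the kernel of a homomorphism
$$\bC_G(P)_\sigma\longrightarrow\operatorname{Hom}(\bN_M(P)_\sigma/P\bC_M(P),k^\times).$$
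\item[(b)] If $G=G[b]$, then every block algebra of $\cO G$ that covers $b$ has the form $b\otimes_{\cO}\mathcal S$, where $\mathcal S$ is a full matrix subalgebra centralized by $M$.
\end{enumerate}
\end{thm}

For (a), see \cite[Cor.~12.6]{da73} or \cite[Thm.~3.13]{mur}. For (b), see \cite{kul} and \cite{hk}.

\begin{pro}\label{ratio}
Let $p\neq q$ be primes, and suppose that $P\in\Syl_p(G)$ centralizes $Q\in\Syl_q(G)$. Let $M\trianglelefteq G$ be such that no composition factor of $G/M$ has order divisible by $pq$. If $\chi\in\Irr_{p'}(G)$ lies over $\theta\in\Irr(M)$, then
$$\frac{\kappa_p(\chi)_q}{\chi(1)_q}=\frac{\kappa_p(\theta)_q}{\theta(1)_q}.$$
\end{pro}

\begin{proof}
Using a composition series of $G/M$, we may assume that $G/M$ is a $q'$-group or a $p'$-group. Let $b$ be the $p$-block of $\theta$.

Suppose first that $G/M$ is a $q'$-group, so that $Q\leq M$ and $\chi(1)_q=\theta(1)_q$. Let $P_0=P\cap M$ and $U=\bO_{p'}(\bC_M(P_0))$. Then $P$ acts on $U$, and $\bC_U(P)=Y\cap M$ contains $Q$. Let $f$ be the sum of the block idempotents of the $G$-conjugates of $b$. Then $\Br_{P_0}(f)$ is a sum of idempotents $e_\sigma$, where each $\sigma\in\Irr(U)$ has degree $\kappa_p(\theta)$. Hence $\Br_P(f)$ is the sum of the $e_{\sigma^*}$ for those $\sigma$ that are $P$-invariant. Since the block of $\chi$ covers $b$, a canonical character $\rho$ of $\chi$ lies over one of these $\sigma^*$. As $Y/(Y\cap M)$ is a $q'$-group, $\rho(1)_q=\sigma^*(1)_q$. The $q$-block of $\sigma$ has a defect group inside $Q$, so $\sigma^*(1)_q=\sigma(1)_q$ by Theorem \ref{wat}. Thus $\kappa_p(\chi)_q=\kappa_p(\theta)_q$.

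Suppose now that $G/M$ is a $p'$-group, so that $P\leq M$. Let $T$ be the stabilizer of $b$. By the Frattini argument, $|T:\bN_T(P)|=|G:\bN_G(P)|$. This number and $|\bN_G(P):\bC_G(P)|$ are prime to $q$, so $\bC_T(P)$ contains a Sylow $q$-subgroup of $T$. Hence $|G:T|_q=|\bC_G(P):\bC_T(P)|_q$, and by Lemma \ref{fong}(a) we may assume that $T=G$. Then $G=M\bN_G(P)_\sigma$ for a canonical character $\sigma$ of $\theta$, and Theorem \ref{dade}(a) shows that $G/G[b]$ is a $q'$-group. By the first case, we may assume that $G=G[b]$.

Now the block algebra of $\chi$ is $b\otimes\mathcal S$ as in Theorem \ref{dade}(b), with $\mathcal S$ of degree $n$, say. Thus $\chi(1)=n\theta(1)$. Since $P$ centralizes $\mathcal S$, the Brauer quotient of this algebra at $P$ is $b(P)\otimes_k(k\otimes\mathcal S)$. So $\kappa_p(\chi)=n\kappa_p(\theta)$, and we are done.
\end{proof}

\begin{cor}\label{updown}
Let $G$ have a nilpotent Hall $\pi$-subgroup, and let $M\trianglelefteq G$ with $G/M$ unmixed. Suppose that $\chi\in\Irr_{\pi'}(G)$ lies over $\theta\in\Irr(M)$. Then $\chi\in\Irs(G)$ if and only if $\theta\in\Irs(M)$. In particular, $\Irs(G)=\Irr_{\pi'}(G)$ if $G$ is unmixed.
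\end{cor}

\begin{proof}
Apply Proposition \ref{ratio} to every ordered pair of different primes in $\pi$.
\end{proof}

The following lemma locates the mixed composition factors.

\begin{lem}\label{layer}
Let $G$ have a nilpotent Hall $\pi$-subgroup $H$, and assume that $\bO_{\pi'}(G)\leq\bZ(G)$. Let $E$ be the product of the mixed components of $G$. Then $G/E$ is unmixed.
\end{lem}

\begin{proof}
If $p\neq q$ are in $\pi$, then $H_q$ centralizes $\bO_p(G)\leq H_p$. So $G/\bC_G(\bO_p(G))$ is unmixed. Let $X$ be a component of $G$. It is not a $\pi'$-group, so some $p\in\pi$ divides $|X/\bZ(X)|$. For $q\neq p$ in $\pi$, the group $H_q$ centralizes the noncentral subgroup $H_p\cap X$ of $X$, and therefore normalizes $X$. The same holds for each conjugate of $X$, so the permutation group that $G$ induces on these conjugates is unmixed.

Let $D$ be the intersection of the groups $\bC_G(\bO_p(G))$ for $p\in\pi$ and of the normalizers of all components. We have shown that $G/D$ is unmixed. Since $D$ centralizes $\bF(G)$, the group $\bC_D(\bE(G))$ centralizes $\bF^*(G)$ and is abelian. By Schreier's conjecture, $D/\bE(G)$ is solvable. Finally, $\bE(G)/E$ is unmixed by definition.
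\end{proof}

\section{More on quasisimple groups}

We deal with case (ii) of Theorem \ref{class} by means of cyclic blocks.

\begin{lem}\label{cyc}
Suppose that $P=\langle x\rangle>1$ is a Sylow $p$-subgroup of $G$ that centralizes a Sylow $q$-subgroup, where $q\neq p$. Let $\chi\in\Irr_{p'}(G)$ with $q\nmid\kappa_p(\chi)$. Then $q\nmid\chi(1)$, and $\chi(xy)\neq0$ for every $q$-element $y\in\bC_G(x)$.
\end{lem}

\begin{proof}
Let $n=|\bN_G(P):\bC_G(P)|$. It divides $p-1$ and is prime to $q$. By Dade's character formulas \cite[Thm.~1 and Cor.~1.9]{da66}, we have $\chi(x)=\pm\kappa_p(\chi)u$. Here $u$ is a divisor of $n$ if $\chi$ is nonexceptional, and $u$ is a sum of $n$ different $|P|$th roots of unity if $\chi$ is exceptional.

Let $\zeta$ be a root of unity of order $|P|$. Any set of fewer than $p$ powers of $\zeta$ is part of a $\ZZ$-basis of $\ZZ[\zeta]$. So in both cases $\chi(x)\notin q\ZZ[\zeta]$. Since $|x^G|\chi(x)/\chi(1)$ is an algebraic integer and $q\nmid|x^G|$, it follows that $q\nmid\chi(1)$. As $q$ is unramified in $\ZZ[\zeta]$, some prime ideal $\mathfrak q$ above $q$ in the ring of algebraic integers does not contain $\chi(x)$. Now use $\chi(xy)\equiv\chi(x)\pmod{\mathfrak q}$.
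\end{proof}

\begin{lem}\label{two}
Let $G$ have a cyclic Hall $\pi$-subgroup $A\times B$ with $A,B>1$. Assume that $\bC_G(a)=\bC_G(A)$ for $1\neq a\in A$ and $\bC_G(b)=\bC_G(B)$ for $1\neq b\in B$. Let $p$ be a prime divisor of $|A||B|$, and let $\chi\in\Irr_{p'}(G)$. Then $\chi\in\Irs(G)$ if and only if $\kappa_p(\chi)$ is a $\pi'$-number.
\end{lem}

\begin{proof}
We may assume that $p$ divides $|A|$. Let $P=\langle x\rangle\in\Syl_p(A)$. We first make an observation about a subgroup $W$ of $G$ that contains $A\times B$. The hypothesis implies that $P$ is a trivial intersection subgroup of $W$. So if $\sigma\in\Irr(W)$ does not have $p$-defect zero, then its block has the cyclic defect group $P$, and $p\nmid\sigma(1)$. Since $A$ is a central Hall subgroup of $\bC_W(P)$, the number $\kappa_p(\sigma)$ is prime to $|A|$. By Lemma \ref{cyc}, $\sigma(1)$ is prime to $|A|$.

Suppose that $\kappa_p(\chi)$ is a $\pi'$-number. Then $\chi\in\Irr_{\pi'}(G)$ by Lemma \ref{cyc}. Let $q$ be a prime divisor of $|B|$, let $\langle y\rangle\in\Syl_q(B)$, and let $W=\bC_G(y)$. By Lemma \ref{cyc}, $\chi(xy)\neq0$. By Brauer's second main theorem for $q$, some canonical character $\sigma\in\Irr(W/\langle y\rangle)$ of the $q$-block of $\chi$ does not vanish at $x$. By the observation, $\sigma(1)$ is prime to $|A|$. It is also prime to $|B|$, since $B\leq\bZ(W)$. So $\kappa_q(\chi)$ is a $\pi'$-number for every prime $q$ dividing $|B|$. Starting from such a $q$ and interchanging $A$ and $B$, we get the same for every prime divisor of $|A|$. Hence $\chi\in\Irs(G)$. The converse is trivial.
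\end{proof}

We use the McKay theorem in its strong form. Let $K\trianglelefteq G$ and $P\in\Syl_p(K)$. There is an $\bN_G(P)$-equivariant bijection
\begin{equation}\label{omega}
\Omega:\Irr_{p'}(K)\longrightarrow\Irr_{p'}(\bN_K(P))
\end{equation}
such that the character triples $(G_\theta,K,\theta)$ and $(\bN_G(P)_\theta,\bN_K(P),\Omega(\theta))$ are centrally isomorphic for all $\theta$. This is \cite[Thm.~B]{cs}, which relies on \cite{ros}, together with \cite[Thm.~10.18]{n18}.

If the nonabelian simple groups involved in $K$ satisfy the inductive Alperin--McKay condition, then $\Om$\kern0pt{} can moreover be chosen so that the blocks of $\theta$ and $\Omega(\theta)$ are Brauer correspondents \cite[Thm.~7.1]{ns}. For odd $p$, that condition holds for all simple groups with cyclic Sylow $p$-subgroups \cite[Thm.~1.1]{ks}.

\begin{thm}\label{comp}
Let $G$ have a nilpotent Hall $\pi$-subgroup. Let $K$ be the product of the $G$-conjugates of a component $X$, let $p\in\pi$ divide $|X|$, and let $P\in\Syl_p(K)$. Then there is an $\bN_G(P)$-equivariant bijection $\Omega:\Irs(K)\to\Irs(\bN_K(P))$ with the following property. For each $\theta\in\Irs(K)$, there is a bijection $\chi\mapsto\chi'$ from $\Irr(G|\theta)$ to $\Irr(\bN_G(P)|\Omega(\theta))$ such that
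$$\chi(1)/\theta(1)=\chi'(1)/\Omega(\theta)(1),$$
and $\chi$ and $\chi'$ lie over a common irreducible character of $\bC_G(K)$.
\end{thm}

\begin{proof}
Take $\Omega$ as in \eqref{omega}. A central isomorphism is given by projective representations with matching factor sets, which take the same scalar values on $\bC_G(K)$. So the resulting bijection between the characters of the two inertia groups has both required properties. Since $G=K\bN_G(P)$, these groups have equal indices, and the Clifford correspondence gives $\chi\mapsto\chi'$.

It remains to arrange that $\Omega$ maps $\Irs(K)$ onto $\Irs(\bN_K(P))$. Let $P_1=P\cap X$. The groups $K$ and $\bN_K(P)$ are central products of copies of $X$ and of $\bN_X(P_1)$. By Lemma \ref{res}, a character of a central product lies in $\Irs$ exactly when all of its factors do.

If $X$ is not mixed, then $p$ is the only prime in $\pi$ that divides $|K|$. So $\Irs=\Irr_{p'}$ for both groups. Suppose that $X$ satisfies Theorem \ref{class}(i). By It\^o's theorem, for each prime $q$ dividing $|L|$, all irreducible characters of $\bN_X(L_q)$ and of $\bC_X(L_q)$ have $\pi'$-degree. Hence $\Irs(X)=\Irr_{\pi'}(X)=\Irr_{p'}(X)$. Also $\Irs(\bN_X(P_1))=\Irr(\bN_X(P_1))$ by Corollary \ref{updown}. In these two cases any $\Omega$ will do.

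Suppose that $X$ satisfies Theorem \ref{class}(ii). Then $p$ is odd, and every simple group involved in $K$ has cyclic Sylow $p$-subgroups. So we may choose $\Omega$ compatible with the Brauer correspondence, and then $\kappa_p(\Omega(\theta))=\kappa_p(\theta)$. Lemma \ref{two} applies to $X$ and to $\bN_X(P_1)$. Therefore a character of $p'$-degree of $K$, or of $\bN_K(P)$, lies in $\Irs$ if and only if its $\kappa_p$ is a $\pi'$-number. This completes the proof.
\end{proof}

Next we exhibit the characters that make \eqref{mckay} fail in the exceptional groups.

\begin{lem}\label{extra}
If $S$ is $\pi$-exceptional, then some $\theta\in\Irr_{\pi'}(S)\setminus\Irs(S)$ extends to $\Aut(S)$.
\end{lem}

\begin{proof}
Let $S=J_4=\Aut(S)$. By \cite{atl}, a Sylow $7$-subgroup has normalizer $(7{:}3)\times\mathsf S_5$, and $S$ has a character $\theta$ of degree $3403149=3\cdot23\cdot31\cdot37\cdot43$ that is irrational on the elements of order $7$. So $\theta$ is an exceptional character in its $7$-block. The formula in the proof of Lemma \ref{cyc} gives $1\equiv\theta(1)\equiv\pm3\kappa_7(\theta)\pmod 7$. Since $\kappa_7(\theta)\in\{1,4,5,6\}$, we conclude that $\kappa_7(\theta)=5$.

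Let $S=\POm^-_{4e}(r)$, and take $p,q\in\pi$ with $d_p(r)=e$ and $d_q(r)=2e$. For $n\geq3$, the unipotent character $\theta_n$ in type ${}^2\mathrm{D}_n$ with symbol $\binom{1,\ n-1}{\emptyset}$ has degree
$$\theta_n(1)=\frac{r(r^n+1)(r^{n-2}-1)}{r^2-1}.$$
Modulo any prime in $\pi_S$ we have $r^{2e}\equiv1$ and $r^2\not\equiv1$, so $\theta=\theta_{2e}$ has $\pi'$-degree. It extends to $\Aut(S)$ by \cite[Thms.~2.4 and 2.5]{ma08}.

By Lemma \ref{res} we may compute $\kappa_p(\theta)$ in the simply connected group. There the centralizer of a Sylow $p$-subgroup is the $e$-split Levi subgroup of type $(r^e-1)\times{}^2\mathrm{D}_e(r)$. The $e$-core of the symbol of $\theta$ is the symbol of $\theta_e$. So $\theta$ lies in the $e$-Harish-Chandra series of $\theta_e$, and $\theta_e$ is the canonical character of the $p$-block of $\theta$; see \cite[Sec.~4.6]{gm} and \cite[Thm.~4.4]{ce}. Thus $\kappa_p(\theta)=\theta_e(1)$, which is divisible by $q$.
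\end{proof}

\section{Proof of the main results}

We restate Theorem \ref{A}.

\begin{thm}
Let $G$ be a finite group with a nilpotent Hall $\pi$-subgroup $H$. Then $|\Irs(G)|=|\Irr_{\pi'}(\bN_G(H))|$.
\end{thm}

\begin{proof}
Write $N=\bN_G(H)$. The proof is by induction on $|G:\bZ(G)|$, the abelian case being clear.

\medskip
\emph{Step 1:} Let $W$ be a group with a nilpotent Hall $\pi$-subgroup $L$ and with $|W:\bZ(W)|<|G:\bZ(G)|$. If $\varepsilon$ is a faithful linear character of a subgroup $C\leq\bZ(W)$, then $|\Irs(W|\varepsilon)|=|\Irr_{\pi'}(\bN_W(L)|\varepsilon)|$.

\medskip
By induction, the theorem holds for $W/C_0$ whenever $C_0\leq C$. Moreover, $\bN_{W/C_0}(LC_0/C_0)=\bN_W(L)/C_0$. By Lemma \ref{res}, the sets $\Irs(W)$ and $\Irr_{\pi'}(\bN_W(L))$ therefore contain equally many characters that are trivial on $C_0$. By M\"obius inversion, they contain equally many that are faithful on $C$. Both sets are Galois stable, and the faithful linear characters of $C$ are Galois conjugate. The claim follows.

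\medskip
\emph{Step 2:} Let $K$ be a normal $\pi'$-subgroup of $G$. Then every $\chi\in\Irs(G)$ lies over an $H$-invariant character of $K$.

\medskip
Let $\theta\in\Irr(K)$ lie under $\chi$, and let $T=G_\theta$. Then $|G:T|$ is a $\pi'$-number. Let $p\neq q$ be in $\pi$, and let $P\in\Syl_p(T)$. Since $\{\theta\}$ is a $p$-block of $K$, Lemma \ref{fong}(a) shows that $|\bC_G(P):\bC_T(P)|$ divides $\kappa_p(\chi)$, which is prime to $q$. As $|G:\bC_G(P)|$ is also prime to $q$, the group $\bC_T(P)$ contains a Sylow $q$-subgroup of $G$.

So $T$ has a nilpotent Hall $\{p,q\}$-subgroup for all $p,q\in\pi$. This implies that $T$ has a nilpotent Hall $\pi$-subgroup, by \cite[Lem.~3.4]{mo13} and the comment after it (or by \cite{bfm}). By Wielandt's theorem, that subgroup is $G$-conjugate to $H$. Hence a conjugate of $\theta$ is $H$-invariant.

\medskip
\emph{Step 3:} The theorem holds if $G$ has a noncentral normal subgroup $K$ such that either (a) $K$ is a $\pi'$-group, or (b) $G$ is unmixed and $K$ is a $p$-group for some $p\in\pi$.

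\medskip
Let $\Delta$ be the set of $H$-invariant characters in $\Irr_{\pi'}(K)$. Every $\chi\in\Irs(G)$ lies over a member of $\Delta$. In case (a) this is Step 2. In case (b), $H_p$ fixes some constituent of $\chi_K$, and the other Sylow subgroups of $H$ centralize $K$. Every character in $\Irr_{\pi'}(KN)$ also lies over a member of $\Delta$, since $KH/K$ is a normal $\pi$-subgroup of $KN/K$. By Wielandt's theorem in the inertia groups, $G$-conjugate members of $\Delta$ are $N$-conjugate. We claim that
\begin{equation}\label{over}
|\Irs(G|\theta)|=|\Irr_{\pi'}(KN|\theta)|\qquad\text{for }\theta\in\Delta.
\end{equation}
Granting this, we sum over the $N$-orbits on $\Delta$ to get $|\Irs(G)|=|\Irr_{\pi'}(KN)|$. Since $KN$ is $\pi$-separable, Wolf's theorem \cite{wolf} shows that this number is $|\Irr_{\pi'}(N)|$.

To prove \eqref{over}, let $T=G_\theta\geq H$. A projective representation $\mathcal P$ of $T$ associated with $\theta$ gives a central extension $\hat T$ of $T$ by a finite cyclic group $C$, in which $K$ is normal and $\theta$ extends to some $\hat\theta\in\Irr(\hat T)$; see \cite[Ch.~5]{n18}. Let $W=\hat T/K$. For a faithful $\varepsilon\in\Irr(C)$, the map $\beta\mapsto(\hat\theta\beta)^G$ is a bijection from $\Irr(W|\varepsilon)$ to $\Irr(G|\theta)$. It preserves the $\pi$-parts of the degrees.

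This bijection maps $\Irs(W|\varepsilon)$ onto $\Irs(G|\theta)$. In case (b) this is Corollary \ref{updown}, as $G$ and $W$ are unmixed. In case (a), let $\ell\in\pi$, and let $\theta^*$ be the $H_\ell$-Glauberman correspondent of $\theta$. By Lemmas \ref{res} and \ref{fong},
$$\kappa_\ell\big((\hat\theta\beta)^G\big)=|\bC_G(H_\ell):\bC_T(H_\ell)|\,\theta^*(1)\,\kappa_\ell(\beta).$$
The first two factors are $\pi'$-numbers, because $H\leq T$ and $K$ is a $\pi'$-group.

Let $L$ be the Hall $\pi$-subgroup of the nilpotent preimage of $HK/K$ in $W$. By the Frattini argument, $\bN_W(L)$ is the preimage of $K\bN_T(H)/K$, and $K\bN_T(H)$ is the stabilizer of $\theta$ in $KN$. So the same construction gives a bijection from $\Irr_{\pi'}(\bN_W(L)|\varepsilon)$ to $\Irr_{\pi'}(KN|\theta)$.

If $z\in\bZ(G)$, then $\mathcal P(z)$ is scalar, so the preimages of $z$ are central in $\hat T$. Thus $|W:\bZ(W)|\leq|G:K\bZ(G)|<|G:\bZ(G)|$, and Step 1 gives \eqref{over}.

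\medskip
\emph{Step 4:} We may assume that $\bO_{\pi'}(G)\leq\bZ(G)$ and that $G$ has a component.

\medskip
The first assertion is Step 3(a). If $G$ has no component, then it is unmixed by Lemma \ref{layer}. By Step 3(b), we may then assume that $\bF^*(G)=\bF(G)$ is central, and so $G$ is abelian.

\medskip
\emph{Step 5:} Conclusion.

\medskip
Let $K$ be the product of the $G$-conjugates of a component $X$. By Step 4, some $p\in\pi$ divides $|X/\bZ(X)|$. Let $P=H_p\cap K$ and $G_1=\bN_G(P)$. Then $N\leq G_1<G$, and by induction $|\Irs(G_1)|=|\Irr_{\pi'}(N)|$. It remains to show that $|\Irs(G)|=|\Irs(G_1)|$.

Let $E_0\leq\bC_G(K)$ be the product of the mixed components that are not contained in $K$. By Lemma \ref{layer}, the group $G/KE_0\cong G_1/\bN_K(P)E_0$ is unmixed. By Corollary \ref{updown} and Lemma \ref{res}, a character in $\Irr_{\pi'}(G)$ lies in $\Irs(G)$ if and only if its constituents on $K$ and on $E_0$ lie in $\Irs(K)$ and $\Irs(E_0)$. The same holds for $G_1$, with $\bN_K(P)$ in place of $K$.

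The map $\Omega$ of Theorem \ref{comp} matches the $G$-orbits on $\Irs(K)$ with the $G_1$-orbits on $\Irs(\bN_K(P))$. Above matching orbits, the bijection $\chi\mapsto\chi'$ preserves the $\pi$-part of the degree, and $\chi$ and $\chi'$ share a constituent on $E_0$. So $\chi\in\Irs(G)$ if and only if $\chi'\in\Irs(G_1)$, and the theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
Combine Theorem \ref{A} with Corollary \ref{updown}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{A}, equality holds if and only if $\Irs(G)=\Irr_{\pi'}(G)$. Let $E$ be the product of the mixed components of $G$, so that $G/E$ is unmixed by Lemma \ref{layer}.

If no composition factor is $\pi$-exceptional, then each component $X$ of $E$ satisfies Theorem \ref{class}(i). We saw in the proof of Theorem \ref{comp} that $\Irs(X)=\Irr_{\pi'}(X)$. The same then holds for $E$ by Lemma \ref{res}, and for $G$ by Corollary \ref{updown}.

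Conversely, let $S$ be a $\pi$-exceptional composition factor. Then $S\cong X/\bZ(X)$ for a component $X$ of $E$. Let $K$ be the product of its $n$ conjugates, and take $\theta\in\Irr(S)$ as in Lemma \ref{extra}. The character $\theta\times\dots\times\theta$ of $S^n$ extends to $\Aut(S)\wr\mathsf S_n$. Pulling an extension back along the action of $G$ on $K/\bZ(K)$, we obtain $\chi\in\Irr_{\pi'}(G)$ whose restriction to $X$ is a multiple of $\theta$. By Lemma \ref{res} and Corollary \ref{updown}, $\chi\notin\Irs(G)$.
\end{proof}

\section{Further directions}

The character table detects nilpotent Hall subgroups \cite{bfm}, and for $|\pi|=1$ it determines the local side of \eqref{mckay}. We do not know whether the second statement extends to sets of primes.

\begin{que}
If $G$ has a nilpotent Hall $\pi$-subgroup, does the character table of $G$ determine $\Irs(G)$?
\end{que}

If $|\pi|\geq2$, then a character that lies in the principal $p$-block for every $p\in\pi$ has $\pi'$-degree by \cite[Thm.~4.1]{mn}, and its canonical characters are trivial. So it belongs to $\Irs(G)$. This suggests a refinement of Theorem \ref{A} in the style of the Alperin--McKay conjecture.

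\begin{que}
Let $H$ be a nilpotent Hall $\pi$-subgroup of $G$, where $|\pi|\geq2$. Do $G$ and $\bN_G(H)$ have equally many irreducible characters that lie in the principal $p$-block for every $p\in\pi$?
\end{que}

\begin{thebibliography}{99}

\bibitem{bfm} A. Beltr\'an, M. J. Felipe, G. Malle, A. Moret\'o, G. Navarro, L. Sanus, R. Solomon, P. H. Tiep, Nilpotent and abelian Hall subgroups in finite groups, \emph{Trans. Amer. Math. Soc.} 368 (2016).

\bibitem{ce} M. Cabanes, M. Enguehard, On unipotent blocks and their ordinary characters, \emph{Invent. Math.} 117 (1994).

\bibitem{cs} M. Cabanes, B. Sp\"ath, The McKay conjecture on character degrees, \emph{Ann. of Math.}; arXiv:2410.20392.

\bibitem{cb} D. Cabrera-Berenguer, A $\sigma$-McKay theorem for $\pi$-separable groups, arXiv:2608.26373.

\bibitem{atl} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.

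\bibitem{da66} E. C. Dade, Blocks with cyclic defect groups, \emph{Ann. of Math.} 84 (1966).

\bibitem{da73} E. C. Dade, Block extensions, \emph{Illinois J. Math.} 17 (1973).

\bibitem{gm} M. Geck, G. Malle, \emph{The Character Theory of Finite Groups of Lie Type: A Guided Tour}, Cambridge University Press, 2020.

\bibitem{hall} P. Hall, Theorems like Sylow's, \emph{Proc. London Math. Soc.} 6 (1956).

\bibitem{hk} A. Hida, S. Koshitani, Morita equivalent blocks in non-normal subgroups and $p$-radical blocks in finite groups, \emph{J. London Math. Soc.} 59 (1999).

\bibitem{is73} I. M. Isaacs, Characters of solvable and symplectic groups, \emph{Amer. J. Math.} 95 (1973).

\bibitem{imn} I. M. Isaacs, G. Malle, G. Navarro, A reduction theorem for the McKay conjecture, \emph{Invent. Math.} 170 (2007).

\bibitem{ks} S. Koshitani, B. Sp\"ath, The inductive Alperin--McKay and blockwise Alperin weight conditions for blocks with cyclic defect groups and odd primes, \emph{J. Group Theory} 19 (2016).

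\bibitem{kul} B. K\"ulshammer, Morita equivalent blocks in Clifford theory of finite groups, \emph{Ast\'erisque} 181--182 (1990).

\bibitem{ma07} G. Malle, Height 0 characters of finite groups of Lie type, \emph{Represent. Theory} 11 (2007).

\bibitem{ma08} G. Malle, Extensions of unipotent characters and the inductive McKay condition, \emph{J. Algebra} 320 (2008).

\bibitem{ma14} G. Malle, On the inductive Alperin--McKay and Alperin weight conjecture for groups with abelian Sylow subgroups, \emph{J. Algebra} 397 (2014).

\bibitem{mn} G. Malle, G. Navarro, Brauer's height zero conjecture for two primes, \emph{Math. Z.} 295 (2020).

\bibitem{mo13} A. Moret\'o, Sylow numbers and nilpotent Hall subgroups, \emph{J. Algebra} 379 (2013).

\bibitem{mo26} A. Moret\'o, Alperin's main problem of block theory, arXiv:2605.11988.

\bibitem{msf} A. Moret\'o, A. A. Schaeffer Fry, A normal version of Brauer's height zero conjecture, arXiv preprint, June 2024.

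\bibitem{mur} M. Murai, On blocks of normal subgroups of finite groups, \emph{Osaka J. Math.} 50 (2013).

\bibitem{n98} G. Navarro, \emph{Characters and Blocks of Finite Groups}, Cambridge University Press, 1998.

\bibitem{n18} G. Navarro, \emph{Character Theory and the McKay Conjecture}, Cambridge University Press, 2018.

\bibitem{nrs} G. Navarro, N. Rizo, A. A. Schaeffer Fry, Principal blocks for different primes, I, \emph{J. Algebra} 610 (2022).

\bibitem{ns} G. Navarro, B. Sp\"ath, On Brauer's height zero conjecture, \emph{J. Eur. Math. Soc.} 16 (2014).

\bibitem{ros} D. Rossi, The McKay conjecture and central isomorphic character triples, \emph{J. Algebra} 618 (2023).

\bibitem{vr} E. P. Vdovin, D. O. Revin, Theorems of Sylow type, \emph{Russian Math. Surveys} 66 (2011).

\bibitem{wat} A. Watanabe, The Glauberman character correspondence and perfect isometries for blocks of finite groups, \emph{J. Algebra} 216 (1999).

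\bibitem{wie} H. Wielandt, Zum Satz von Sylow, \emph{Math. Z.} 60 (1954).

\bibitem{wolf} T. R. Wolf, Variations on McKay's character degree conjecture, \emph{J. Algebra} 135 (1990).

\end{thebibliography}

\end{document}
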